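\documentclass[nofootinbib,11pt]{revtex4-1}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\usepackage[margin=0.9in]{geometry}
\newcommand{\SU}{\text{SU}}
\newcommand{\Br}{\text{Br}}
\newcommand{\GeV}{\text{ GeV}}
\newcommand{\TeV}{\text{ TeV}}

\begin{document}

\title{\Large{Flavor Sum Rules and the Lowest Scale for Quark-Lepton Unification}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive exact sum rules for leptonic $K$ and $B$ decays in the minimal theory for quark-lepton unification. They hold for arbitrary mixing between quarks and leptons. If the vector leptoquark acts alone, the present $90\%$ C.L. limits require its mass to exceed $99$ TeV. The scalar leptoquarks can relax this bound, but not below $68$ TeV, and a bound of about $50$ TeV survives even a light second Higgs doublet. We construct a tuned realization at $80$ TeV, a scale that no choice of mixing can reach without the scalars. It can be tested soon in $B_s$ decays.
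\end{abstract}

\maketitle

\section{Introduction}

The Standard Model (SM) does not explain why quarks and leptons come in matching families, and it leaves the neutrinos massless. Pati and Salam addressed both points by treating the leptons as a fourth color~\cite{PS}. The most economical version of their idea is based on $\SU(4)_C\otimes\SU(2)_L\otimes\text{U}(1)_R$~\cite{Smirnov95,FW}, and with the inverse seesaw mechanism it can be realized at a low scale~\cite{FW}. That scale is set by the mass $M_X$ of a vector leptoquark. Without quark-lepton mixing, $K_L\to e^\pm\mu^\mp$ pushes $M_X$ above $10^3$ TeV, but mixing can weaken this bound considerably~\cite{VW,KM}.

Fileviez P\'erez and Murgui~\cite{FM} used a scalar leptoquark of this theory to explain the anomalies in $B$ decays, and argued that the resulting mixing allows $M_X={\cal O}(100)$ TeV. The ratios ${\cal R}_{K^{(*)}}$ that motivated their texture now agree with the SM~\cite{RK}. The texture also induces $\mu\to e$ conversion, which requires $M_X\gtrsim2\times10^3$ TeV unless it is cancelled (see the Appendix). Their question of how low the scale can be in the complete theory remains.

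The best answers so far come from numerical scans that keep only the vector leptoquark. Using meson decays alone, Smirnov found $86$ TeV~\cite{Smirnov18}, and Dolan, Dutka and Volkas found about $80$ TeV~\cite{DDV}. Gedeonov\'a and Hudec~\cite{GH} showed that the point of Ref.~\cite{Smirnov18} violates the limit on $\mu\to e$ conversion by three orders of magnitude. They found a viable point at $90$ TeV, defined by a loss of four units in a global log-likelihood. If the $90\%$ C.L. limits are imposed one by one, as we do here, their point requires $111$ TeV.

A scan over eighteen mixing parameters can exhibit allowed points but cannot exclude lower ones. Indeed, masses near $60$ TeV have recently been discussed on the basis of kaon decays and $\mu\to e$ conversion~\cite{DF}. Furthermore, the scalars can interfere destructively with the vector leptoquark. This was shown for vanishing mixing in Ref.~\cite{Smirnov07}, and its effect on the lowest scale was left open in Refs.~\cite{Smirnov18,DDV}.

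In this paper we replace the scans by sum rules that follow from unitarity, and we include the scalars. For the lowest allowed mass we find
\begin{equation}
\begin{aligned}
&\text{vector leptoquark alone:} & 99\TeV&\lesssim M_X^{\rm min}\lesssim111\TeV,\\
&\text{with scalar leptoquarks:} & 68\TeV&\lesssim M_X^{\rm min}\lesssim80\TeV,\\
&\text{with a light Higgs doublet as well:}\quad & 49\TeV&\lesssim M_X^{\rm min}\lesssim80\TeV.
\end{aligned}
\label{eq:main}
\end{equation}
The lower ends hold for all mixing angles and phases, within the approximations stated in Secs.~\ref{sec:theory} and~\ref{sec:constraints}. The value $111$ TeV is the point of Ref.~\cite{GH}, and $80$ TeV is a new construction. The first two intervals do not overlap, so the scalars do lower the unification scale, by a limited amount.

\section{Minimal Theory for Quark-Lepton Unification}
\label{sec:theory}

Each family consists of $F_{QL}\sim(\mathbf4,\mathbf2,0)$, $F_u\sim(\mathbf{\bar4},\mathbf1,-1/2)$, $F_d\sim(\mathbf{\bar4},\mathbf1,1/2)$ and a singlet. The scalars are $\chi\sim(\mathbf4,\mathbf1,1/2)$, $H_1\sim(\mathbf1,\mathbf2,1/2)$ and $\Phi\sim(\mathbf{15},\mathbf2,1/2)$. The last one contains a second Higgs doublet $H_2$, a color octet $\Phi_8$, and the leptoquarks $\Phi_3\sim(\mathbf{\bar3},\mathbf2,-1/6)_{\rm SM}$ and $\Phi_4\sim(\mathbf3,\mathbf2,7/6)_{\rm SM}$. The four Yukawa matrices give~\cite{FW,FM}
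\begin{equation}
\begin{aligned}
\sqrt2M_U&=Y_1v_1+\tfrac{1}{2\sqrt3}Y_2v_2, &\qquad \sqrt2M_\nu^D&=Y_1v_1-\tfrac{\sqrt3}{2}Y_2v_2,\\
\sqrt2M_D&=Y_3v_1+\tfrac{1}{2\sqrt3}Y_4v_2, & \sqrt2M_E&=Y_3v_1-\tfrac{\sqrt3}{2}Y_4v_2,
\end{aligned}
\label{eq:masses}
\end{equation}
with $v_1=v\cos\beta$, $v_2=v\sin\beta$ and $v=246$ GeV. From now on we work in the mass basis, where $M_D$ and $M_E$ are diagonal. The interactions we need are
\begin{equation}
{\cal L}\supset\frac{g_4}{\sqrt2}X_\mu\left(\bar d_L\gamma^\mu V_Le_L+\bar d_R\gamma^\mu V_Re_R\right)
-\phi_4^{5/3}\left(\bar u_Lc_4'e_R+\bar u_Rc_2e_L\right)-\phi_4^{2/3}\left(\bar d_Lc_4e_R-\bar u_Rc_2\nu_L\right)+\text{h.c.}
\end{equation}
The unitary matrices $V_L$ and $V_R$ are called $V$ and $V_c^*$ in Ref.~\cite{FM}. Equation~\eqref{eq:masses} fixes
\begin{equation}
c_4=\kappa\,(M_DV_R-V_LM_E),\qquad c_4'=V_\textsc{ckm}\,c_4,\qquad \kappa=\frac{\sqrt{3/2}}{v\sin\beta}.
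\label{eq:c4}
\end{equation}
The matrix $c_2$, which is $Y_2$ in the mass basis, is free because $M_\nu^D$ is unknown.

\subsection{Flavor Violation at Low Energies}

The only down-quark operator of dimension six that gives leptonic meson decays without helicity suppression is
\begin{equation}
{\cal L}_{\rm eff}\supset G\,C^{\ell\ell'}_{ij}\,(\bar d_L^{\,i}d_R^{\,j})(\bar e_R^{\,\ell'}e_L^{\,\ell})+\text{h.c.},\qquad G=\frac{g_4^2}{M_X^2},
\label{eq:op}
\end{equation}
where $i,j=1,2,3$ and $\ell,\ell'=e,\mu,\tau$. The new fields enter at tree level as follows.
\begin{itemize}
\item The vector leptoquark gives, after a Fierz transformation,
\begin{equation}
C^{\ell\ell'}_{ij}=V_L^{i\ell}\,(V_R^{j\ell'})^*.
\label{eq:C}
\end{equation}
It also gives vector operators with coefficients at most $G/2$.

\item The scalar leptoquarks give only vector operators for down quarks. Those of $\Phi_3$ involve $d_R$ and $e_L$, and those of $\Phi_4$ involve $d_L$ and $e_R$.

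\item The heavy Higgs doublet, of mass $M_H$, adds
\begin{equation}
G\,\delta C^{\ell\ell'}_{ij}=\frac{3\,(V_LM_EV_R^\dagger-r'M_D)_{ij}\,(V_L^\dagger M_DV_R-rM_E)^*_{\ell\ell'}}{2v^2M_H^2\sin^22\beta},
\label{eq:H}
\end{equation}
with $r=\cos^2\beta-\frac13\sin^2\beta$ and $r'=\cos^2\beta-3\sin^2\beta$. For $i\neq j$, light leptons and $M_X\le80$ TeV, $\delta C$ is below $0.01$ if $M_H\sin2\beta>10$ TeV. We then call the doublet decoupled.

\item The octet has no lepton couplings, and the $Z'$ couplings are flavor universal.
\end{itemize}
We work at dimension six, with leading-order matching and QCD running. In particular, we do not include the dimension-eight operator induced by $\Phi_3$--$\Phi_4$ mixing.

\section{Flavor Sum Rules}
\label{sec:rules}

For each lepton pair we define
\begin{equation}
S_{B_s}^{\ell\ell'}=|C_{23}^{\ell\ell'}|^2+|C_{32}^{\ell\ell'}|^2,\qquad
S_{B_d}^{\ell\ell'}=|C_{13}^{\ell\ell'}|^2+|C_{31}^{\ell\ell'}|^2,\qquad
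S_{K_{L,S}}^{\ell\ell'}=|C_{12}^{\ell\ell'}\pm C_{21}^{\ell\ell'}|^2,
\end{equation}
and $S_P^{\rm LFV}=S_P^{e\mu}+S_P^{\mu e}$. For a meson $P$ with quarks $i,j$ let
\begin{equation}
\Gamma_P=\frac{G^2f_P^2\,m_P\,\bar m_P^2}{64\pi},\qquad \bar m_P=\frac{m_P^2}{m_i+m_j}.
\end{equation}
Evaluating the quark masses at $M_X$ accounts for the QCD running. Neglecting $m_e$ and $\epsilon_K$, the operator in Eq.~\eqref{eq:op} by itself gives
\begin{equation}
\frac{\Gamma(P\to ee)}{\Gamma_P}=S_P^{ee},\quad
\frac{\Gamma(P\to e^\pm\mu^\mp)}{\Gamma_P}=\Big(1-\frac{m_\mu^2}{m_P^2}\Big)^{2}S_P^{\rm LFV},\quad
\frac{\Gamma(P\to\mu\mu)}{\Gamma_P}\geq\Big(1-\frac{4m_\mu^2}{m_P^2}\Big)^{3/2}S_P^{\mu\mu}.
\label{eq:rates}
\end{equation}
The $B$ rates are averaged over $B$ and $\bar B$. Individual rates can be made to vanish, but unitarity relates them. The first three relations below use Eq.~\eqref{eq:C}, and the fourth includes the Higgs doublet.

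\begin{enumerate}[(i)]
\item \textit{Decays with electrons.} Let $u$ be column $\ell$ of $V_L$ and $w$ be column $\ell'$ of $V_R^*$, so that $C^{\ell\ell'}_{ij}=u_iw_j$. Let $D_\pm=\text{diag}(1,-1,\pm1)$. Lagrange's identity for the unit vectors $u$ and $D_\pm w$ reads
\begin{equation}
|u_1w_2+u_2w_1|^2+|u_1w_3\mp u_3w_1|^2+|u_2w_3\pm u_3w_2|^2=1-|u^\dagger D_\pm w|^2.
\end{equation}
Averaging over the two signs gives
\begin{equation}
S_{K_L}^{\ell\ell'}+S_{B_d}^{\ell\ell'}+S_{B_s}^{\ell\ell'}=1-T_{\ell\ell'},\qquad
T_{\ell\ell'}=\frac12\sum_\pm\big|(V_L^\dagger D_\pm V_R^*)_{\ell\ell'}\big|^2.
\end{equation}
The matrices $V_L^\dagger D_\pm V_R^*$ are unitary, so every row and column of $T$ sums to one. Hence $T_{ee}+T_{e\mu}=1-T_{e\tau}$ and $T_{ee}+T_{\mu e}=1-T_{\tau e}$, and
\begin{equation}
\sum_{P=K_L,B_d,B_s}\left(2S_P^{ee}+S_P^{\rm LFV}\right)=2+T_{e\tau}+T_{\tau e}\ \geq\ 2.
\label{eq:rule1}
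\end{equation}
The SM rates of all these decays are negligible for our purposes.

\item \textit{Kaon decays.} We have $S_{K_L}^{\ell\ell'}=|W_{\ell\ell'}|^2$ with $W=V_L^T\sigma V_R^*$, where $\sigma_{12}=\sigma_{21}=1$ and the other entries of $\sigma$ vanish. Since $\sigma^2=\text{diag}(1,1,0)$, the squared entries of $W$ sum to $2$. Those in its $\tau$ row sum to $1-|V_L^{3\tau}|^2$, and those in its $\tau$ column to $1-|V_R^{3\tau}|^2$. Removing that row and column leaves
\begin{equation}
\sum_{\ell,\ell'=e,\mu}S_{K_L}^{\ell\ell'}=|V_L^{3\tau}|^2+|V_R^{3\tau}|^2+S_{K_L}^{\tau\tau}.
\label{eq:rule2}
\end{equation}

\item \textit{Lepton flavor violating $B$ decays.} Let $p_\ell=|V_L^{3\ell}|^2$ and $q_\ell=|V_R^{3\ell}|^2$. The columns of $V_{L,R}$ are normalized, so
\begin{equation}
S_{B_d}^{\ell\ell'}+S_{B_s}^{\ell\ell'}=p_\ell(1-q_{\ell'})+q_{\ell'}(1-p_\ell)=p_\ell+q_{\ell'}-2|C_{33}^{\ell\ell'}|^2.
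\end{equation}
We add the $e\mu$ and $\mu e$ cases, use $p_e+p_\mu+q_e+q_\mu=2-p_\tau-q_\tau$, and eliminate $p_\tau+q_\tau$ with Eq.~\eqref{eq:rule2}. The result is
\begin{equation}
S_{B_d}^{\rm LFV}+S_{B_s}^{\rm LFV}+\sum_{\ell,\ell'=e,\mu}S_{K_L}^{\ell\ell'}+2|C_{33}^{e\mu}|^2+2|C_{33}^{\mu e}|^2=2+S_{K_L}^{\tau\tau}\ \geq\ 2.
\label{eq:rule3}
\end{equation}
The two $C_{33}$ terms are probed by $\mu\to e\gamma$.

\item \textit{Higgs exchange.} Equation~\eqref{eq:H} has the form $\delta C_{ij}^{\ell\ell'}=N_{ij}\,y_{\ell\ell'}$, and we allow arbitrary $N$ and $y$. For $z\in\mathbb C^4$, labelled by $\ell,\ell'=e,\mu$, let $Az$ be the off-diagonal part of the matrix $\sum z_{\ell\ell'}V_L^{i\ell}(V_R^{j\ell'})^*$. Before the diagonal is removed this map preserves the Frobenius norm, so $\|Az\|\leq\|z\|$. For any orthonormal basis $z_1,\dots,z_4$,
\begin{equation}
\sum_{k=1}^4\|Az_k\|^2=4-\sum_i(1-|V_L^{i\tau}|^2)(1-|V_R^{i\tau}|^2)=3-\sum_i|V_L^{i\tau}V_R^{i\tau}|^2\geq2.
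\end{equation}
We can choose $z_1,z_2,z_3$ to satisfy $\sum z_{\ell\ell'}y_{\ell\ell'}=0$. The Higgs term vanishes on these three vectors, and they contribute at least $2-1$ to the sum. For the total coefficient we therefore have
\begin{equation}
\sum_{\ell,\ell'=e,\mu}\ \sum_{i\neq j}|C_{ij}^{\ell\ell'}|^2=\sum_{\ell,\ell'=e,\mu}\left(S_{B_s}^{\ell\ell'}+S_{B_d}^{\ell\ell'}+\tfrac12S_{K_L}^{\ell\ell'}+\tfrac12S_{K_S}^{\ell\ell'}\right)\geq1.
\label{eq:rule4}
\end{equation}
\end{enumerate}

\section{Flavor Constraints}
\label{sec:constraints}

We write $x=(80\TeV/M_X)^4$. At $80$ TeV, QCD running gives $\alpha_4=\alpha_s=0.0615$, $m_b=1.94$ GeV and $(m_s,m_d,m_u)=(36,\,1.8,\,0.83)$ MeV, so that $G=1.208\times10^{-10}\sqrt x\GeV^{-2}$. The ratio $\alpha_s/m_q$ runs slowly, and keeping these values between $50$ and $111$ TeV changes the mass limits by less than $1\%$. Light colored scalars increase the ratio and strengthen the limits. We expect a common uncertainty of a few percent on all the masses from the inputs and from higher orders.

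We take $(f_K,f_{B_d},f_{B_s})=(155.7,\,190.0,\,230.3)$ MeV~\cite{FLAG}. The measured $B_s$ branching ratios are sums over two eigenstates with lifetimes $\tau_L=1.429$ ps and $\tau_H=1.622$ ps. For the lower bounds we use $\tau_L$, together with the weaker limit on $B_s\to e\mu$ that LHCb quotes for the light eigenstate. Table~\ref{tab:limits} collects the resulting bounds on $S_P$, and the items below explain the entries that need more than Eq.~\eqref{eq:rates}.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$P$ & $\bar m_P$ [GeV] & $\tau_P\Gamma_P/x$ & Channel & Exp. bound & Upper bound on $x\,S_P$\\
\hline\hline
 & & & $ee$ & $9.4\times10^{-9}$ & $0.987$\\
$B_s$ & $14.58$ & $9.53\times10^{-9}$ & $e^\pm\mu^\mp$ & $6.0\times10^{-9}$ & $0.630\ (0.728)$\\
 & & & $\mu\mu$ & $3.7\times10^{-9}$ & $3.47$\\
\hline
 & & & $ee$ & $2.5\times10^{-9}$ & $0.381$\\
$B_d$ & $14.36$ & $6.57\times10^{-9}$ & $e^\pm\mu^\mp$ & $1.0\times10^{-9}$ & $0.153\ (0.173)$\\
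 & & & $\mu\mu$ & $1.7\times10^{-10}$ & $0.17$\\
\hline
 & & & $ee$ & $1.7\times10^{-11}$ & $2\times10^{-5}\ (0.003)$\\
$K_L$ & $6.55$ & $2.92\times10^{-6}$ & $e^\pm\mu^\mp$ & $4.7\times10^{-12}$ & $2\times10^{-6}\ (0.006)$\\
 & & & $\mu\mu$ & $7.0\times10^{-9}$ & $0.030$\\
\hline
 & & & $ee$ & $9\times10^{-9}$ & $1.8$\\
$K_S$ & $6.55$ & $5.11\times10^{-9}$ & $e^\pm\mu^\mp$ & see text & $0.2$\\
 & & & $\mu\mu$ & $2.1\times10^{-10}$ & $0.1$\\
\hline
\end{tabular}
\caption{Limits at $90\%$ C.L., taken or derived from Refs.~\cite{Bee,Bemu,Bmumu,PDG}. The numbers in parentheses allow for the most destructive interference with the scalar leptoquarks that semileptonic decays permit.}
\label{tab:limits}
\end{table}

\begin{enumerate}[(i)]
\item \textit{Vector operators.} By the equations of motion, a chiral vector operator with coefficient $c_V$ acts in $P\to e\mu$ as a shift of $C$ of size $m_\mu|c_V|/(G\bar m_P)$. For the vector leptoquark itself this changes our limits by less than $0.5\%$, and we drop it.

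The scalar leptoquarks supply only one quark chirality for each lepton chirality, so the same $c_V$ appears in $P\to P'\mu e$. For one chirality, and with a scalar coefficient $c_S=\pm GC$,
\begin{equation}
\frac{d\Gamma}{dt}=\frac{\sqrt\lambda\,(1-m_\mu^2/t)^2}{1536\pi^3m_P^3}\left[\Big(1+\frac{m_\mu^2}{2t}\Big)\lambda f_+^2|c_V|^2+\frac{3\Delta^2f_0^2}{2t}\Big|m_\mu c_V+\frac{t\,c_S}{m_i-m_j}\Big|^2\right].
\label{eq:semi}
\end{equation}
Here $t$ is the squared dilepton mass, $\lambda=\lambda(m_P^2,m_{P'}^2,t)$ is the K\"all\'en function, and $\Delta=m_P^2-m_{P'}^2$. The first term cannot be cancelled. We normalize it to the SM rate for $B\to K\nu\bar\nu$~\cite{HPQCD} and to the measured $B\to\pi\ell\nu$ and $K\to\pi\ell\nu$ rates. This gives $\Br\geq k\sum|c_V|^2$, summed over chiralities and lepton charges, with
\begin{equation}
k=(1.4\times10^{10},\ 1.1\times10^{10},\ 6\times10^8)\GeV^4
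\end{equation}
for $B^+\to K^+$, $B^+\to\pi^+$ and $K^+\to\pi^+$. The charge-summed limits are $1.34\times10^{-8}$~\cite{BKmue}, $1.8\times10^{-9}$~\cite{Bpimue} and $7.9\times10^{-11}$~\cite{PDG}. Therefore
\begin{equation}
\Big(\sum|c_V|^2\Big)^{1/2}<(9.8,\ 4.1,\ 3.7)\times10^{-10}\GeV^{-2}.
\end{equation}
By the triangle inequality, the bound on $(xS_P^{\rm LFV})^{1/2}$ grows by at most $0.059$, $0.025$ and $0.07$ for $B_s$, $B_d$ and $K_L$. In the $ee$ channels the same argument, with $m_e$ and the measured $P\to P'ee$ rates, gives shifts of about $0.01$ for the $B$ mesons, which we neglect, and $0.05$ for $K_L$.

For $K^+\to\pi^+\mu e$, the $c_S$ term in Eq.~\eqref{eq:semi} alone gives $\Br=9\times10^{-10}\,x\,(S_{K_L}^{\rm LFV}+S_{K_S}^{\rm LFV})$. The $m_\mu c_V$ term alone integrates to less than the first term. It follows that the $c_S$ rate is at most twice the experimental limit, which gives the $K_S\to e\mu$ entry.

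\item \textit{Decays to two muons.} We assume that the helicity-suppressed amplitude, including new physics, is at most twice its SM value. The branching ratio from Eq.~\eqref{eq:op} alone is then below $(\sqrt{\Br_{\rm exp}}+2\sqrt{\Br_{\rm SM}})^2$. We use $\Br_{\rm SM}=3.66\times10^{-9}$ and $1.03\times10^{-10}$ for $B_s$ and $B_d$~\cite{BBS}, and $7\times10^{-9}$ and $5\times10^{-12}$ for $K_L$ and $K_S$. The second line of Eq.~\eqref{eq:main} does not use this assumption. The first uses it only as an allowance for long-distance effects in $K_L\to\mu\mu$.

\item \textit{The decay $\mu\to e\gamma$.} For ${\cal L}=\bar e\sigma^{\alpha\beta}(d_LP_R+d_RP_L)\mu F_{\alpha\beta}$ the width is $m_\mu^3(|d_L|^2+|d_R|^2)/4\pi$. A gauge boson of mass $M$ and a light internal fermion of mass $m$ give a chirality-flipping dipole of size $e\,m\,g_Lg_R(\xi_F-\xi_V)/(16\pi^2M^2)$, where $\xi_{F,V}$ are the fractions of the lepton charge they carry~\cite{Leveille}. With three colors, $\xi_F=1/3$ and $\xi_V=2/3$,
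\begin{equation}
|d_L|=\frac{eG}{32\pi^2}\Big|\sum_im_iC_{ii}^{e\mu}\Big|,\qquad |d_R|=\frac{eG}{32\pi^2}\Big|\sum_im_iC_{ii}^{\mu e}\Big|.
\label{eq:dipole}
\end{equation}
The leading terms proportional to $m_\mu$ cancel by unitarity. A unit $C_{33}$ gives $\Br=1.58\times10^{-11}x$, and the light quarks shift each $C_{33}$ by at most $0.019$. If no scalar contributes, $\Br(\mu\to e\gamma)<1.5\times10^{-13}$~\cite{MEG} implies
\begin{equation}
\left(|C_{33}^{e\mu}|^2+|C_{33}^{\mu e}|^2\right)^{1/2}<0.098/\sqrt x+0.027.
\label{eq:meg}
\end{equation}

\item \textit{Conversion in nuclei.} This process is not used for the lower bounds, but any realization must respect it. Let $c_q$ be the coefficient of a chiral scalar $\mu e$ operator with quark $q$, and define $a_{L,R}=\sum_qc_q\sigma_q/m_q$ for an outgoing $e_{L,R}$. The overlap integrals of Ref.~\cite{KKO} give
\begin{equation}
\Br(\mu\to e,\text{Au})=3.6\times10^{10}\GeV^4\,\big(|a_L|^2+|a_R|^2\big),
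\label{eq:conv}
\end{equation}
to be compared with the limit $7\times10^{-13}$~\cite{PDG}. For the nucleon sigma terms we use $(\sigma_u,\sigma_d,\sigma_s,\sigma_b)=(18.5,\,41,\,43,\,62)$ MeV~\cite{FLAG,sigma}.
\end{enumerate}

\section{Implications for the Quark-Lepton Unification Scale}
\label{sec:scale}

\subsection{Lower Bounds}

Suppose first that only the vector leptoquark contributes. Inserting Table~\ref{tab:limits} and Eq.~\eqref{eq:meg} in Eq.~\eqref{eq:rule3} gives
\begin{equation}
2\leq\frac{0.630+0.153+0.030}{x}+2\left(\frac{0.098}{\sqrt x}+0.027\right)^2\quad\Longrightarrow\quad M_X\gtrsim99\TeV.
\label{eq:b1}
\end{equation}
This excludes the $60$, $80$ and $86$ TeV points of Refs.~\cite{DF,DDV,Smirnov18} for every choice of mixing. The point of Ref.~\cite{GH} is close to the permutation $d\leftrightarrow\tau$, $s\leftrightarrow\mu$, $b\leftrightarrow e$ for both chiralities. It has $S_{B_s}^{\rm LFV}=2$, so $\Br(B_s\to e\mu)=(\tau_L+\tau_H)\Gamma_{B_s}=2.03\times10^{-8}x$. The nominal limit $5.4\times10^{-9}$~\cite{Bemu} is met at $111$ TeV. The $90$ TeV quoted in Ref.~\cite{GH} reflects its looser statistical criterion.

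Next let $\Phi_3$ and $\Phi_4$ have arbitrary masses and couplings, with the Higgs doublet decoupled. Equation~\eqref{eq:meg} no longer applies, since $\Phi_4$ can cancel the dipole. Equation~\eqref{eq:rule1} still holds and gives
\begin{equation}
2x\leq2\,(0.987+0.381+0.003)+0.728+0.173+0.006=3.65\quad\Longrightarrow\quad M_X\gtrsim68\TeV.
\label{eq:b2}
\end{equation}
Finally, for a Higgs doublet with arbitrary couplings, Eq.~\eqref{eq:rule4} gives
\begin{equation}
x\leq5.19+0.73+\tfrac12(0.04+2.1)<7.0\quad\Longrightarrow\quad M_X\gtrsim49\TeV.
\label{eq:b3}
\end{equation}

\subsection{Unification at 80 TeV}

We now show that the theory can go below Eq.~\eqref{eq:b1}. We take
\begin{equation}
V_L=\begin{pmatrix}0&0&-1\\ e^{i\varphi}\sin\theta&-e^{i\varphi}\cos\theta&0\\ \cos\theta&\sin\theta&0\end{pmatrix},\qquad
V_R=\begin{pmatrix}0&0&1\\0&1&0\\1&0&0\end{pmatrix},
\label{eq:texture}
\end{equation}
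in the standard phase convention for $V_\textsc{ckm}$. This texture belongs to a family identified in Ref.~\cite{Smirnov18} that gives no tree-level $K_L$ decays. It saturates Eq.~\eqref{eq:rule1}, and the angle $\theta$ moves rate from $B_s\to e\mu$ into $B_s\to ee$ and $B_s\to\mu\mu$. A large angle also induces $\mu\to e$ transitions, which we cancel with $\Phi_4$. We choose
\begin{equation}
M_X=80\TeV,\quad|\theta|=60^\circ,\quad\sin\beta=0.2,\quad M_{\Phi_4}=4\TeV,\quad M_H=M_{\Phi_8}=150\TeV.
\end{equation}
The mass relation that follows from the scalar potential~\cite{Faber,FM} then puts $\Phi_3$ near $210$ TeV. We place the heavy neutrinos near $100$ TeV. With $\kappa=0.0249\GeV^{-1}$, Eq.~\eqref{eq:c4} gives
\begin{equation}
c_4'^{\,u\mu}\simeq\kappa V_{us}(m_s+m_\mu e^{i\varphi}\cos\theta),\qquad c_4'^{\,ue}\simeq\kappa V_{ub}m_b,\qquad c_4'^{\,te}\simeq\kappa m_b,
\end{equation}
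and the exchange of $\phi_4^{5/3}$ generates
\begin{equation}
{\cal L}_{\rm eff}\supset-\frac{c_2^{q\ell}(c_4'^{\,q\ell'})^*}{2M_{\Phi_4}^2}\left[(\bar q_Rq_L)(\bar e_R^{\,\ell'}e_L^{\,\ell})+\tfrac14(\bar q_R\sigma^{\alpha\beta}q_L)(\bar e_R^{\,\ell'}\sigma_{\alpha\beta}e_L^{\,\ell})\right]+\text{h.c.}
\label{eq:upop}
\end{equation}
The remaining parameters are fixed by five conditions.
\begin{enumerate}[(i)]
\item The sign of $\theta$ is chosen so that $C_{32}^{\mu\mu}=\sin\theta$ interferes destructively with the SM in $B_s\to\mu\mu$.

\item The coefficient $C_{22}^{e\mu}=e^{i\varphi}\sin\theta$ alone would exceed the limit on conversion by a factor of $800$. The up-quark operator in Eq.~\eqref{eq:upop} has the same lepton current, and $a_L=0$ if
\begin{equation}
c_2^{ue}=\frac{2M_{\Phi_4}^2\,G\,e^{i\varphi}\sin\theta}{(c_4'^{\,u\mu})^*}\;\frac{\sigma_s\,m_u}{\sigma_u\,m_s}.
\label{eq:c2ue}
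\end{equation}

\item The limits on atomic and molecular electric dipole moments (EDMs) require $c_2^{ue}(c_4'^{\,ue})^*$ to be real. With $V_{ub}=|V_{ub}|e^{-i\gamma}$, this holds if
\begin{equation}
\varphi+\arg(m_s+m_\mu e^{i\varphi}\cos\theta)+\gamma=0.
\end{equation}
For $\gamma=66^\circ$ the solution is $\varphi\simeq-41^\circ$. Then $|c_4'^{\,u\mu}|=4.7\times10^{-4}$, and Eq.~\eqref{eq:c2ue} gives $|c_2^{ue}|=0.38$.

\item The coefficient $C_{33}^{\mu e}=\sin\theta$ gives $|d_R|=1.9\times10^{-13}\GeV^{-1}$, nine times the allowed value. The loop with $\Phi_4$ and the top quark contributes to the same dipole with magnitude~\cite{BV}
\begin{equation}
\frac{e\,m_t\,|c_2^{t\mu}c_4'^{\,te}|}{16\pi^2M_{\Phi_4}^2}\left(\ln\frac{M_{\Phi_4}^2}{m_t^2}-\frac14\right)
\end{equation}
and a free phase. We set $d_R=0$, which needs $|c_2^{t\mu}|\simeq4\times10^{-5}$.

\item We choose $c_2^{u\tau}$ so that $\sum_\ell c_2^{u\ell}(V_\textsc{ckm}V_L)^*_{u\ell}=0$, which gives $|c_2^{u\tau}|=0.08$. Then $Y_2$ does not couple the heavy neutral scalars to $\bar uu$.
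\end{enumerate}
All other entries of $c_2$ vanish. The up-quark masses and the neutrino masses are fitted with $Y_1$ and the singlet Majorana masses, which remain free.

Conditions (ii) and (iv) are linear in two different complex couplings. A change in the hadronic inputs, or a higher-order correction, therefore moves the solution without removing it. The point is tuned: these two cancellations must hold to about $3\%$ and $8\%$, and the phase in (iii) to about $10^{-4}$.

\section{Flavor Signatures}

We now compare the $80$ TeV point with the other data. We check the observables one at a time and do not perform a global fit.
\begin{itemize}
\item \textit{Leptonic $B_s$ decays.} Each lepton current has a single off-diagonal coefficient, so the two eigenstates receive equal new contributions. With $b_{H,L}=\tau_{H,L}\Gamma_{B_s}/2=(5.41,\,4.77)\times10^{-9}$,
\begin{equation}
\begin{aligned}
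\Br(B_s\to e^\pm\mu^\mp)&=2(b_H+b_L)\cos^2\theta=5.1\times10^{-9},\\
\Br(B_s\to e^+e^-)&=(b_H+b_L)\sin^2\theta=7.6\times10^{-9},\\
\Br(B_s\to\mu^+\mu^-)&=\big(\sqrt{\Br_{\rm SM}}-\sqrt{b_H}\,|\sin\theta|\big)^2+b_L\sin^2\theta=3.6\times10^{-9}.
\end{aligned}
\label{eq:pred}
\end{equation}
The effect of the light $\Phi_4$ on the running of $\alpha_s$ raises these numbers by $2\%$. The first two are below their limits. The third is close to the SM value and agrees with the measured $(3.25\pm0.29)\times10^{-9}$~\cite{Bmumu}.

\item \textit{Effective lifetime.} In Eq.~\eqref{eq:pred} the dimuon decay of the heavy eigenstate is almost cancelled, and the light eigenstate takes its place. This degeneracy of the branching ratio is known from effective-theory analyses~\cite{ADG}. The effective lifetime becomes $1.43$ ps instead of $1.62$ ps. This is $1.1\,\sigma$ from the LHCb result $1.60\pm0.16$ ps~\cite{Bmumu}, $2.0\,\sigma$ from the CMS result $1.83^{+0.23}_{-0.20}$ ps, and $1.0\,\sigma$ from the ATLAS result $0.99^{+0.42}_{-0.07}\pm0.17$ ps~\cite{life}.

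\item \textit{Conversion in nuclei.} The amplitude $a_R$ comes from the $b$ quark and from Eq.~\eqref{eq:H},
\begin{equation}
|a_R|=|\sin\theta|\left(\frac{G\sigma_b}{m_b}-\frac{3m_bm_\tau}{2v^2M_H^2\sin^22\beta}\,\frac{\sigma_d}{m_d}\right)=2.9\times10^{-12}\GeV^{-2}.
\end{equation}
The $Z$ penguin with $\Phi_4$ and the top quark changes it by about $10\%$. Thus $\Br(\mu\to e,\text{Au})\simeq3\times10^{-13}$. Both terms in $a_L$ are nearly isoscalar scalar couplings, so the cancellation carries over to titanium. The mismatch is $0.5\%$, whereas the titanium limit $4.3\times10^{-12}$~\cite{PDG} tolerates $7\%$.

\item \textit{The decay $\mu\to e\gamma$.} The dipole $d_L$ receives $3.6\times10^{-15}\GeV^{-1}$ from Eq.~\eqref{eq:dipole} and about $10^{-15}\GeV^{-1}$ from the heavy neutrinos. The tensor operator in Eq.~\eqref{eq:upop}, with coefficient $c_T=1.2\times10^{-12}\GeV^{-2}$ at $2$ GeV, contributes nonperturbatively~\cite{Dekens}. It gives $\frac23e\,c_T|f_\gamma^\perp|=1.1\times10^{-14}\GeV^{-1}$, where $|f_\gamma^\perp|=45$ MeV~\cite{Bali}. Even if all three add, $\Br(\mu\to e\gamma)\lesssim8\times10^{-14}$.

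\item \textit{Electric dipole moments.} At leading order the flavor-diagonal electron operators are real, by condition (iii) and because $C_{33}^{ee}=\cos\theta$. Higher-order corrections to the three best measured EDMs (HfF$^+$, ThO and Hg) can be absorbed in $\varphi$, $\arg V_L^{3e}$ and $\text{Im}\,c_2^{te}$. These control the up-quark operator, the $b$-quark operator and the electron dipole.

\item \textit{Other meson and $\tau$ decays.} Neither $X_\mu$ nor $\Phi_4$ couples $e$ or $\mu$ to the $d$ quark, so they give no tree-level leptonic decays of $K^0$ or $B_d$. Up to terms proportional to $m_e$, the only down-type quark they couple to $e_R$ is the $b$. This protects $\pi\to e\nu$ and $K\to e\nu$. The product $c_2^{ue}c_4^{3e}$ gives $\Br(B^+\to e^+\nu)\simeq2\times10^{-7}$, below the limit $9.8\times10^{-7}$~\cite{PDG}. The decays $\tau\to e\pi$ and $\tau\to e\rho$ have branching ratios of order $10^{-10}$. The corrections to meson mixing and to ${\cal R}_{K^{(*)}}$ are negligible.

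\item \textit{Collider bounds.} The leptoquark $\Phi_4$ is too heavy for pair production at the LHC. It induces a $uuee$ contact interaction with scale $\sqrt{8\pi}\,M_{\Phi_4}/|c_2^{ue}|\simeq50$ TeV, above the dilepton limits of up to $36$ TeV~\cite{contact}.
\end{itemize}

\section{Summary}

Unitarity of the quark-lepton mixing matrices implies exact sum rules for leptonic meson decays. They give $M_X\gtrsim99$ TeV for the vector leptoquark alone and $M_X\gtrsim68$ TeV with the scalar leptoquarks. With a light Higgs doublet they give $M_X\gtrsim49$ TeV, provided the helicity-suppressed dimuon amplitudes are at most twice their SM values.

We have also shown that a scalar leptoquark already present in the theory lowers the viable scale from $111$ to $80$ TeV, at the price of tuned couplings. We have not determined where the minimum lies within the intervals of Eq.~\eqref{eq:main}. The $80$ TeV point predicts $B_s\to e\mu$ and $B_s\to ee$ just below their present limits, and a $B_s\to\mu\mu$ lifetime equal to that of the light eigenstate. A modest improvement in any of these measurements will test it.

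\appendix

\section{Flavor Anomalies}

The texture of Ref.~\cite{FM} has $|V_L^{1e}|\simeq|V_R^{1\mu}|\simeq1$, and hence $|C_{11}^{e\mu}|\simeq1$. Then $|a_L|=G\sigma_d/m_d$, and Eq.~\eqref{eq:conv} requires $M_X\gtrsim2\times10^3$ TeV in the absence of a cancellation. The importance of conversion for textures of this kind was stressed in Refs.~\cite{GH,DF}.

The explanation of ${\cal R}_{D^{(*)}}$ in Ref.~\cite{FM} uses the coupling $c_4^{3\tau}$, which Eq.~\eqref{eq:rule2} restricts for any texture. Let $\delta^2=|V_L^{3\tau}|^2+|V_R^{3\tau}|^2$. Under the dimuon assumption of Sec.~\ref{sec:constraints}, Table~\ref{tab:limits} gives $\delta^2<0.039/x$, so $\delta<0.31$ for $M_X\leq100$ TeV. Equation~\eqref{eq:c4} then implies
\begin{equation}
\frac{\big(|c_4^{3e}|^2+|c_4^{3\mu}|^2\big)^{1/2}}{|c_4^{3\tau}|}\geq\frac{m_b\sqrt{1-\delta^2}-m_\mu}{\delta\sqrt{m_b^2+m_\tau^2}}>2.
\end{equation}
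The coupling $c_2$ is common to all the $b\to c\ell\nu$ amplitudes. At these scales $\Phi_4$ therefore generates larger coefficients for the light leptons than for the $\tau$, and a solution that modifies only the $\tau$ mode is not available. The $80$ TeV point does not address the charged anomalies.

\begin{thebibliography}{99}
\bibitem{PS} J.~C.~Pati and A.~Salam, Phys. Rev. D \textbf{10}, 275 (1974).
\bibitem{Smirnov95} A.~D.~Smirnov, Phys. Lett. B \textbf{346}, 297 (1995).
\bibitem{FW} P.~Fileviez P\'erez and M.~B.~Wise, Phys. Rev. D \textbf{88}, 057703 (2013), arXiv:1307.6213.
\bibitem{VW} G.~Valencia and S.~Willenbrock, Phys. Rev. D \textbf{50}, 6843 (1994).
\bibitem{KM} A.~V.~Kuznetsov and N.~V.~Mikheev, Phys. Lett. B \textbf{329}, 295 (1994).
\bibitem{FM} P.~Fileviez P\'erez and C.~Murgui, Phys. Rev. D \textbf{106}, 035033 (2022), arXiv:2203.07381.
\bibitem{RK} LHCb Collaboration, arXiv:2212.09152.
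\bibitem{Smirnov18} A.~D.~Smirnov, arXiv:1801.02895.
\bibitem{DDV} M.~J.~Dolan, T.~P.~Dutka and R.~R.~Volkas, JHEP \textbf{05}, 199 (2021), arXiv:2012.05976.
\bibitem{GH} H.~Gedeonov\'a and M.~Hudec, Phys. Rev. D \textbf{107}, 095029 (2023), arXiv:2210.00347.
\bibitem{DF} H.~Debnath and P.~Fileviez P\'erez, arXiv:2603.02313.
\bibitem{Smirnov07} A.~D.~Smirnov, Mod. Phys. Lett. A \textbf{22}, 2353 (2007), arXiv:0705.0308.
\bibitem{FLAG} Flavour Lattice Averaging Group, arXiv:2411.04268.
\bibitem{Bee} LHCb Collaboration, Phys. Rev. Lett. \textbf{124}, 211802 (2020).
\bibitem{Bemu} LHCb Collaboration, JHEP \textbf{03}, 078 (2018), arXiv:1710.04111.
\bibitem{Bmumu} LHCb Collaboration, arXiv:2611.00230.
\bibitem{PDG} Particle Data Group, Phys. Rev. D \textbf{110}, 030001 (2024).
\bibitem{HPQCD} W.~G.~Parrott, C.~Bouchard and C.~T.~H.~Davies, arXiv:2207.13371.
\bibitem{BKmue} LHCb Collaboration, arXiv:1909.01010.
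\bibitem{Bpimue} LHCb Collaboration, arXiv:2604.08396.
\bibitem{BBS} M.~Beneke, C.~Bobeth and R.~Szafron, arXiv:1908.07011.
\bibitem{Leveille} J.~P.~Leveille, Nucl. Phys. B \textbf{137}, 63 (1978).
\bibitem{MEG} MEG II Collaboration, arXiv:2504.15711.
\bibitem{KKO} R.~Kitano, M.~Koike and Y.~Okada, Phys. Rev. D \textbf{66}, 096002 (2002).
\bibitem{sigma} M.~Hoferichter, J.~Ruiz de Elvira, B.~Kubis and U.-G.~Mei{\ss}ner, arXiv:1506.04142; M.~A.~Shifman, A.~I.~Vainshtein and V.~I.~Zakharov, Phys. Lett. B \textbf{78}, 443 (1978).
\bibitem{Faber} T.~Faber \textit{et al.}, arXiv:1808.05511.
\bibitem{BV} I.~Bigaran and R.~R.~Volkas, arXiv:2002.12544.
\bibitem{ADG} K.~De Bruyn \textit{et al.}, arXiv:1204.1737; W.~Altmannshofer, C.~Niehoff and D.~M.~Straub, arXiv:1702.05498.
\bibitem{life} CMS Collaboration, arXiv:2212.10311; ATLAS Collaboration, arXiv:2308.01171.
\bibitem{Dekens} W.~Dekens, E.~E.~Jenkins, A.~V.~Manohar and P.~Stoffer, arXiv:1810.05675.
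\bibitem{Bali} G.~S.~Bali, G.~Endr\H{o}di and S.~Piemonte, arXiv:2004.08778.
\bibitem{contact} ATLAS Collaboration, JHEP \textbf{11}, 005 (2020), arXiv:2006.12946.
\end{thebibliography}

\end{document}
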